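\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\per}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title[The Liouville threshold for a competitive system]
{On the Liouville threshold for a competitive elliptic Schr\"odinger system:
arbitrary coefficients and the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

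\begin{document}
\begin{abstract}
We study nonnegative entire solutions of a two-component Schr\"odinger
system of degree \(p\) with repulsive, strictly copositive coupling.
Quittner and Souplet excluded such solutions for \(n\ge5\) and
\(p<p_*(n)=(n-1)/(n-3)\). Bian and Yang recently constructed them for
\(p_*(n)<p<(n+2)/(n-2)\), when the self-interaction coefficients are equal
and the coupling is near the copositivity boundary. We remove both
restrictions in high dimensions: for \emph{every} competitive strictly
copositive matrix and all large \(n\), there are periodic solutions with
Sobolev subcritical exponents close to the critical one. For every
\(n\ge5\) we also prove the Liouville theorem at the endpoint \(p=p_*(n)\),
and show that, for equal coefficients, the optimal length of the coupling
interval of Bian and Yang is comparable to \(p-p_*(n)\) as
\(p\downarrow p_*(n)\).
\end{abstract}
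\maketitle

\section{Introduction and main results}
This paper concerns nonnegative \(C^2\) solutions of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1},\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}
\quad\text{in }\R^n,
\end{equation}
with \(q>0\), \(\mu_1,\mu_2>0\) and \(-\sqrt{\mu_1\mu_2}<\beta<0\).
Such systems model two self-focusing species that repel each other, as in
nonlinear optics and in binary Bose--Einstein condensates. The homogeneous
problem \eqref{eq:system} is the blow-up limit of the corresponding
standing-wave equations, so its Liouville property governs their a priori
bounds \cite{DWW,PQS,QS12}.

A solution is called nontrivial if \((u,v)\not\equiv(0,0)\). We write
\(x=(y,t)\in\R^{n-1}\times\R\) and
\[
 p=2q+1,\qquad p_*(n)=\frac{n-1}{n-3},\qquad p_S(n)=\frac{n+2}{n-2},\qquad
 \eps=1+\frac{\beta}{\sqrt{\mu_1\mu_2}}\in(0,1).
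\]
The inequality \(\eps>0\) expresses strict copositivity of the coupling
matrix, and \(\eps\) measures the distance to the copositivity boundary.

For \(\beta\ge0\) there is no nontrivial solution when \(1<p<p_S(n)\)
\cite{GS,RZ}. For competing components, Dancer, Wei and Weth \cite{DWW}
treated the cubic case in dimensions \(n\le3\), and Tavares, Terracini,
Verzini and Weth \cite{TTVW} the range \(p\le n/(n-2)\). Quittner and
Souplet \cite{QS12} proved nonexistence for \(1<p<p_S(n)\) if \(n=3,4\),
and for \(1<p<p_*(n)\) if \(n\ge5\); see also \cite{QS25}. They asked
whether the whole subcritical range is admissible in every dimension.
Bian and Yang \cite[Theorem~1]{BY} answered in the negative. For \(n\ge5\)
and \(p_*(n)<p<p_S(n)\), they found \(\eta(n,p)>0\) such that
\eqref{eq:system} has a bounded nontrivial solution, periodic in \(t\),
provided that
\begin{equation}\label{eq:BY}
 \mu_1=\mu_2\qquad\text{and}\qquad 0<\eps<\eta(n,p).
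\end{equation}
The first condition supplies a symmetry exchanging the components, on which
their construction rests. They excluded periodic solutions at \(p=p_*(n)\)
and left the endpoint open for general solutions. They also proved
nonexistence for \(p\le\bar p<p_S(n)\) when \(|\beta|\) is below a constant
depending on \(n,\bar p,\mu_1,\mu_2\) \cite[Theorem~2]{BY}.

Our first result dispenses with both conditions in \eqref{eq:BY} when the
dimension is large.

\begin{theorem}[Existence for arbitrary coefficients]\label{thm:all}
There is an absolute constant \(n_0\) with the following property.
Let \(n\ge n_0\), \(\mu_1,\mu_2>0\) and
\begin{equation}\label{eq:range}
 n^{50}\,2^{-n}\max\{\mu_1,\mu_2\}\le-\beta<\sqrt{\mu_1\mu_2}.
\end{equation}
Then there is \(\delta>0\) such that, whenever \(|p-p_S(n)|<\delta\),
\eqref{eq:system} has a nonnegative \(C^2\) solution whose components are
linearly independent, radial in \(y\), even and \(2\)-periodic in \(t\), and
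bounded by a multiple of \((1+|y|)^{3-n}\).
\end{theorem}

Any fixed \(\mu_1,\mu_2>0\) and \(\beta\in(-\sqrt{\mu_1\mu_2},0)\) satisfy
\eqref{eq:range} for all large \(n\). Hence the question of Quittner and
Souplet has a negative answer for \emph{each} competitive strictly
copositive matrix, however weak the repulsion. Among strictly copositive
\(2\times2\) matrices, those with \(\beta\ge0\) are the only ones for which
the subcritical Liouville theorem holds in all dimensions.

The solutions are chains of Aubin--Talenti bubbles, with \(u\) concentrated
at the even and \(v\) at the odd integer points of the \(t\)-axis. Bubbles
of the same component attract, and bubbles of different components repel.
The repulsion is of higher order in the concentration scales, but the
attraction acts over twice the distance and therefore carries a factor
\(2^{-n}\). We balance the two effects by keeping all other constants
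polynomial in \(n\). The splitting into an inner and an outer problem is
the usual one in gluing constructions \cite{dPMPP}, and lattices of bubbles
were used for a scalar equation by Li, Wei and Xu \cite{LWX}. The closest
construction for \eqref{eq:system} is that of Ceresa Dussel, Medina and
Pistoia \cite{CMP}. They balance the same two interactions to obtain
finite-energy solutions for \(p=p_S(n)\), \(\mu_1=\mu_2\) and
\(\beta\to0^-\). Finite-energy solutions cannot persist below \(p_S(n)\),
by the Pohozaev identity, whereas the periodic ones do.

We next turn to exponents near \(p_*(n)\), in any dimension \(n\ge5\).
The following two results locate the threshold up to a constant factor.

\begin{theorem}[A linear range of couplings]\label{thm:linear}
Let \(n\ge5\), \(p_*(n)<\bar p<p_S(n)\) and \(\mu_1=\mu_2>0\). There is
\(c_1=c_1(n,\bar p)>0\) such that, if
\[
 p_*(n)<p\le\bar p\qquad\text{and}\qquad 0<\eps\le c_1\,(p-p_*(n)),
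\]
then \eqref{eq:system} has a nonnegative \(C^2\) solution with
\(u\not\equiv v\), radial in \(y\), \(2\pi\)-periodic in \(t\), and such that
\(v(y,t)=u(y,t+\pi)\). It is bounded by a multiple of \((1+|y|)^{3-n}\) and
has finite Dirichlet energy on a period cell.
\end{theorem}

\begin{theorem}[Liouville theorem at and beyond the endpoint]\label{thm:liouville}
Let \(n\ge5\) and \(\mu_1,\mu_2>0\). There is \(c_2=c_2(n,\mu_1/\mu_2)>0\)
such that, if \(-\sqrt{\mu_1\mu_2}<\beta<0\) and
\[
 1<p\le p_*(n)+c_2\,\eps,
\]
then \eqref{eq:system} has no nontrivial nonnegative \(C^2(\R^n)\) solution.
In particular, this holds for \(p=p_*(n)\).
\end{theorem}

Theorem~\ref{thm:liouville} assumes no periodicity, symmetry or
boundedness. It follows that, for \(n\ge5\) and \(p<p_S(n)\), strict
copositivity implies the Liouville property if and only if \(p\le p_*(n)\).
Moreover, the largest admissible \(\eta(n,p)\) in \eqref{eq:BY} satisfies
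\[
 c_1\,(p-p_*(n))\le\eta(n,p)\le c_2^{-1}(p-p_*(n))
 \qquad\text{for }p_*(n)<p\le\bar p .
\]
Theorem~\ref{thm:linear} contains \cite[Theorem~1]{BY}, and its proof is a
quantitative version of the argument given there.
Theorem~\ref{thm:liouville} relies on a Pohozaev feedback inequality, as in
\cite{Souplet,QS12}, but it replaces the spheres used in those papers by a
cutoff adapted to the solution. A capacity estimate of Baras--Pierre type
\cite{BP} shows that the balls on which the nonlinearity concentrates cannot
form a chain across a large annulus. The cutoff can then be taken constant
on those balls, and Hedberg's argument \cite{Hedberg} makes the remaining
energy small.

The paper proceeds as follows. Section~2 collects estimates for chains of
bubbles, and Section~3 proves Theorem~\ref{thm:all}.
Theorems~\ref{thm:linear} and~\ref{thm:liouville} are proved in Sections~4
and~5, each of which has its own notation. We write \(B_r=B(0,r)\) for
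balls and \(\Gamma F\) for the Newtonian potential of \(F\) in \(\R^n\).

\section{Chains of bubbles and a linear estimate}
In this section and the next, \(n\) exceeds a large absolute constant.
The constants \(C,c>0\) are absolute, while \(C_n,c_n>0\) depend only on
\(n\). After multiplying both components by a constant, we may assume
\(\max\{\mu_1,\mu_2\}=1\). Set
\[
 b=-\beta,\qquad p_0=p_S(n)\le\tfrac54,\qquad q_0=\frac2{n-2},\qquad
 \tau=n^{-12}.
\]
For \(\ell_1,\ell_2\in(0,\tau^2]\) put
\[
 \lambda_i=\sqrt{\mu_i}\,\ell_i,\qquad
 m_i=\bigl(\sqrt{n(n-2)}\,\ell_i\bigr)^{(n-2)/2},\qquad
 U_i=m_i(\lambda_i^2+|x|^2)^{-(n-2)/2}.
\]
We describe only the objects attached to the first component. Those of the
second are obtained by exchanging the indices and translating by the last
coordinate vector \(e_n\), and they obey the same estimates. Write
\(U=U_1\), \(\lambda=\lambda_1\), \(r=\lambda/\tau\le\tau\), and
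\[
 P=\mu_1U^{p_0-1}=\frac{n(n-2)\lambda^2}{(\lambda^2+|x|^2)^2},\qquad
 \vartheta=(1+|x|)^{5/4}\mathbf 1_{\{|x|\ge r\}}.
\]
Then \(\Gamma(PU)=U\). Let \(\Sigma=\{|t|\le1\}\),
\(\per F=\sum_{j\in\mathbb Z}F(\cdot-2je_n)\) and \(\per'F=\per F-F\).
Finally, set
\[
 \bar U=\per U,\qquad \bar V=(\per U_2)(\cdot-e_n),\qquad
 Y=m_2\sum_{j\text{ odd}}|x-je_n|^{2-n}\ge\bar V .
\]

\begin{lemma}\label{lem:chain}
The following estimates hold.
\begin{enumerate}
\item[(i)] On \(\Sigma\), \(\bar U\le C(1+|y|)U\) and
\(\per(|x|^{2-n})\le C(1+|y|)|x|^{2-n}\).
\item[(ii)] On \(B_{2r}\), \(Y\le Cm_2\), \(\per'U+Y\le\tau^2U\), and
\(P(\cdot-2je_n)\le\tau^2P\) for \(j\ne0\).
\item[(iii)] \(\Gamma(\vartheta PU)\le Cn\tau^2U\).
\item[(iv)] \(\Gamma(b\,\bar U^{q_0}\bar V^{q_0+1})\le Cn^2(\ell_1\ell_2)^{3/4}Y\).
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put \(\rho^2=\lambda^2+|y|^2\). For \(x\in\Sigma\) and \(j\ne0\),
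\[
 \frac{U(x-2je_n)}{U(x)}\le\frac{\rho^2+1}{\rho^2+(2|j|-1)^2}.
\]
The sum over \(j\) is at most \(C(1+\rho)\). The same computation applies
with \(\lambda=0\).

(ii) On \(B_{2r}\) we have \(|x-je_n|\ge(1-2\tau)|j|\) for \(j\ne0\), so
\(\per'U\le Cm_1\) and \(Y\le Cm_2\). Also \(\lambda^2+|x|^2\le5r^2\).
Hence \(m_i/U\le(5\ell_1\ell_i/\tau^2)^{(n-2)/2}\le(5\tau^2)^{(n-2)/2}\) and
\(P(\cdot-2je_n)/P\le25\tau^4\).

(iii) Newton's formula for radial densities gives
\[
 \Gamma(\vartheta PU)(x)\le n\lambda^2m_1\max\{|x|,r\}^{2-n}
 \int_r^\infty\frac{(1+s)^{5/4}}{s^3}\,ds
 \le Cn\tau^2m_1\max\{|x|,r\}^{2-n}.
\]
It remains to note that \(\lambda^2+|x|^2\le(1+\tau^2)\max\{|x|,r\}^2\) and
\((1+\tau^2)^{n/2}\le2\).

(iv) Let \(\Theta_\pm(x)=(1+|x|)^{5/4}|x|^{-7/4}|x\mp e_n|^{-7/4}\). We have
\(U_i^{q_0}\le n\mu_i^{-1/2}\lambda_i^{3/4}|x|^{-7/4}\) and
\(b\le\sqrt{\mu_1\mu_2}\). By (i), for \(x\in\Sigma\),
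\[
 (b\,\bar U^{q_0}\bar V^{q_0+1})(x+e_n)
 \le Cn^2(\ell_1\ell_2)^{3/4}(\Theta_++\Theta_-)(x)\,m_2|x|^{2-n}.
\]
Since \(\Theta_\pm(x/|x|^2)=|x|^4\Theta_\pm(x)\), the Kelvin transform gives
\[
 \Gamma(\Theta_\pm|x|^{2-n})(x)=|x|^{2-n}(\Gamma\Theta_\pm)(x/|x|^2).
\]
Moreover \(\Theta_\pm\le C\omega(|x|)+C\omega(|x\mp e_n|)\) with
\(\omega(s)=\min\{s^{-7/4},s^{-9/4}\}\). Newton's formula yields
\(\Gamma\Theta_\pm\le C\int_0^\infty s\,\omega(s)\,ds\le C\). Summing over the
cells \(\Sigma+je_n\), \(j\) odd, proves (iv).
\end{proof}

Identify \(\R^n\cup\{\infty\}\) with \(\Sph^n\) by the stereographic
projection of scale \(\lambda\). The volume element is then a multiple of
\(PU^2\,dx\). By conformal covariance of the Laplacian, the operator
\[
 Kg=U^{-1}\Gamma(PUg)
\]
becomes \((1-\frac4{n(n-2)}\Delta_{\Sph^n})^{-1}\). It is positive and
symmetric with \(K1=1\), hence a contraction on \(C(\Sph^n)\) and on
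\(L^1(\Sph^n)\). Let \(\Pi_l\) be the projection onto spherical harmonics of
degree \(l\). On its range, \(p_0K\) is multiplication by
\[
 \nu_l=\frac{n(n+2)}{(n+2l)(n+2l-2)}.
\]
Thus \(\nu_0=p_0\), \(\nu_1=1\), and
\(\nu_l=\prod_{i=2}^l(1-\frac4{n+2i})\) for \(l\ge2\). If \(g\) is even in
\(x\), then \(\Pi_1g\) is a multiple of
\[
 \xi=\frac{|x|^2-\lambda^2}{|x|^2+\lambda^2}.
\]

\begin{lemma}\label{lem:inverse}
There is a linear operator \(L\), commuting with the isometries of
\(\Sph^n\), such that \((I-p_0K)L=I-\Pi_1\). Its norms on \(C(\Sph^n)\) and on
\(L^1(\Sph^n)\) are at most \(Cn^{10}\).
\end{lemma}
\begin{proof}
Take
\[
 L=(1-p_0)^{-1}\Pi_0+\sum_{j\ge0}(p_0K)^j(I-\Pi_0-\Pi_1).
\]
The kernel of \(\Pi_l\) with respect to normalized volume is bounded by the
rank of \(\Pi_l\). Hence \(\|\Pi_l\|\le\binom{n+l}l\) in both spaces. Let
\(J=\lceil2n\log n\rceil\). The terms with \(j<J\) contribute at most
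\((n+3)p_0^J/(p_0-1)\le Cn^{10}\). Since \(1-\nu_l\ge4/(n+4)\) for \(l\ge2\),
the terms with \(j\ge J\) contribute at most
\[
 \frac{n+4}4\sum_{l\ge2}\binom{n+l}l\nu_l^J
 \le Cn^2\sum_{l\ge2}\prod_{i=2}^l
 \Bigl(1+\frac ni\Bigr)e^{-4J/(n+2i)}.
\]
The \(i\)-th factor is at most \(n^{-5/3}\) if \(i\le n\), and at most
\(\exp((n-\frac83n\log n)/i)\) if \(i>n\). In both cases it is at most
\(e^{-2/i}\). The product is therefore bounded by \(Cl^{-2}\), and the series
by \(C\).
\end{proof}

\section{Construction for arbitrary coefficients}
\subsection*{The fixed point map}
Let \(\ell_-\in(0,\tau^2)\) be a small number depending only on \(n\), to be
fixed at the end of the proof. Constants denoted by \(C'\) may depend on
\(n,\mu_1,\mu_2,\beta\). Let \(\mathcal X\) be the space of continuous
functions that are radial in \(y\), even and \(2\)-periodic in \(t\), and tend
to zero as \(|y|\to\infty\). Let \(\mathcal Y\) be the space of continuous
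functions on \(\R^n\cup\{\infty\}\) that are radial in \(y\) and even in
\(t\). Both carry the supremum norm, and translation by \(e_n\) preserves
\(\mathcal X\). Consider the closed convex set
\[
 \mathcal C=[\ell_-,\tau^2]^2\times\mathcal X^2\times
 \{g\in\mathcal Y:\|g\|_\infty\le\tau/2\}^2 .
\]
Given \((\ell_1,\ell_2,u,v,g_1,g_2)\in\mathcal C\), write \(g=g_1\) and
\[
 \hat u=\min\bigl\{(1+\tau)\bar U,\ \max\{u,\,0,\,(1-\tau)\bar U-\tau Y\}\bigr\},
\]
and define \(\hat v\) symmetrically. By Lemma~\ref{lem:chain}(ii),
\begin{equation}\label{eq:core}
 |\hat u-U|\le2\tau U\qquad\text{on }B_{2r}.
\end{equation}
Let \(\zeta=\min\{1,(2-|x|/r)_+\}\), and define the periodic functions
\begin{align*}
 N&=\mu_1\hat u^{p_0}-\per\bigl(PU+p_0\zeta P(\hat u-U)+p_0(1-\zeta)PU\,Kg\bigr),\\
 \cI&=b\,\hat u^{q_0}\hat v^{q_0+1},\\
 \cE&=\mu_1(\hat u^p-\hat u^{p_0})-b\,\hat u^q\hat v^{q+1}+\cI,\\
 h&=N-\cI+\cE .
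\end{align*}
Next put
\begin{gather*}
 F=\per'\bigl(PU(1+g)\bigr)+h,\qquad w=\Gamma F,\qquad
 \tilde g=L(p_0\zeta w/U),\\
 \tilde u=U(1+Kg)+w=\per\bigl(U(1+Kg)\bigr)+\Gamma h .
\end{gather*}
By Lemma~\ref{lem:inverse},
\begin{equation}\label{eq:mult}
 \tilde g-p_0K\tilde g=p_0\zeta w/U-\kappa_1\xi,\qquad
 \kappa_1\int\xi^2PU^2=p_0\int\zeta\,w\,PU\xi .
\end{equation}
Integrals without a domain are over \(\R^n\). The second component gives
\(\tilde v,\tilde g_2,\kappa_2\) in the same way. Let \(\tilde\ell_2\) be the
point of \([\ell_-,\tau^2]\) nearest to \(\ell_2+\kappa_1\), and
\(\tilde\ell_1\) the point nearest to \(\ell_1+\kappa_2\). The indices are
crossed on purpose: the multiplier of each component will be controlled by
the scale of the other. We study the map
\[
 \mathcal T(\ell_1,\ell_2,u,v,g_1,g_2)
 =(\tilde\ell_1,\tilde\ell_2,\tilde u,\tilde v,\tilde g_1,\tilde g_2).
\]

The attraction and the repulsion felt by the bubble \(U\) are measured by
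\[
 \cA=\int U\,\per'(PU)=\int PU\,\per'U,\qquad \cR=\int\cI\,U .
\]
On \(\mathcal C\), the functions \(\bar U,\bar V\) lie between two positive
multiples of \((1+|y|)^{3-n}\), and \(\cA\) is bounded below. Since
\((n-3)p_0>n\), for \(p\) near \(p_0\) we have
\begin{equation}\label{eq:decay}
 |N|+|h|\le C'(1+|y|)^{-n},\qquad
 \sup(1+|y|)^n|\cE|\to0\quad\text{as }p\to p_0,
\end{equation}
uniformly on \(\mathcal C\). Also
\(\Gamma((1+|y|)^{-n})\le C_n(1+|y|)^{3-n}\). We can therefore choose
\(\delta>0\) so that \(|p-p_0|<\delta\) implies, for both components,
\begin{equation}\label{eq:error}
 \Gamma|\cE|\le\tau^2\bar U,\qquad \int|\cE|U\le\tau\cA .
\end{equation}
This is the only smallness condition on \(p-p_0\).

We now estimate \(N\). On \(\Sigma\),
\[
 N=\bigl[\mu_1\hat u^{p_0}-PU-p_0\zeta P(\hat u-U)\bigr]
 -p_0(1-\zeta)PU\,Kg-\per'\bigl(PU(1+p_0Kg)\bigr).
\]
On \(B_r\) the bracket is at most \(C\tau P|\hat u-U|\) in absolute value,
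by \eqref{eq:core} and Taylor's formula. On \(\Sigma\setminus B_r\) it is at
most \(C(1+|x|)^{1/4}P|\hat u-U|\), by Lemma~\ref{lem:chain}(i) and the mean
value theorem. The last term is bounded by \(2P\,\per'U\) on \(\Sigma\) and by
\(2\tau^2P\,\per'U\) on \(B_r\). Hence
\begin{equation}\label{eq:N}
 |N|\le C\Bigl(\tau+\frac{\vartheta}{1+|x|}\Bigr)P\,\Xi\quad\text{on }\Sigma,
 \qquad \Xi=|\hat u-U|+U|Kg|+\per'U .
\end{equation}
We have \(\Xi\le C\tau U\) on \(B_r\) and \(\Xi\le C(1+|x|)U\) on \(\Sigma\).
Thus \(\mathbf 1_\Sigma|N|\le C(\tau^2+\vartheta)PU\). Parts (iii) and (iv) of
Lemma~\ref{lem:chain} give
\begin{equation}\label{eq:pot}
 \Gamma|N|\le Cn\tau^2\bar U,\qquad
 0\le\Gamma\cI\le Cn^2(\ell_1\ell_2)^{3/4}Y\le\tau^2Y .
\end{equation}
Together with \eqref{eq:error} and \(\|Kg\|_\infty\le\tau/2\), this proves
\begin{equation}\label{eq:trap}
 (1-\tau)\bar U-\tau Y\le\tilde u\le(1+\tau)\bar U .
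\end{equation}
On \(B_{2r}\) we also get \(|w|\le2\per'U+\Gamma|h|\le Cn\tau^2U\).
Consequently \(\|\tilde g\|_\infty\le Cn^{11}\tau^2\le\tau/2\), and
\(\mathcal T\) maps \(\mathcal C\) into itself.

By \eqref{eq:decay}, the functions \(\tilde u\) and \(w\) are bounded in
\(C^1(\R^n)\), and \(|\tilde u|\le C'(1+|y|)^{3-n}\), uniformly on
\(\mathcal C\). So \(\tilde u\) and \(\zeta w/U\) range over compact subsets of
\(\mathcal X\) and \(\mathcal Y\). The operators \(K\) and \(L\) depend on
\(\lambda\) only through conjugation by a dilation, so they are strongly
continuous in \(\lambda\). Hence \(\mathcal T\) has relatively compact range,
and it is continuous by dominated convergence. Schauder's theorem provides a
fixed point, which we keep from now on.

At this point \eqref{eq:trap} gives \(\hat u=u_+\), and \eqref{eq:core} gives
\(\hat u=u\) on \(B_{2r}\). Since \(u-U=UKg+w\), the definition of \(h\) and
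\eqref{eq:mult} yield
\begin{equation}\label{eq:proj}
\begin{split}
 -\Delta u&=\per\bigl(PU(1+g)\bigr)+h\\
 &=\mu_1u_+^p-b\,u_+^qv_+^{q+1}+\per\bigl(PU(g-p_0Kg-p_0\zeta w/U)\bigr)\\
 &=\mu_1u_+^p-b\,u_+^qv_+^{q+1}-\kappa_1\per(PU\xi).
\end{split}
\end{equation}
It remains to prove \(\kappa_1=\kappa_2=0\).

\subsection*{The two interactions}
\begin{lemma}\label{lem:AR}
Set \(\Lambda=n(n-2)|\Sph^{n-1}|\,b\,\ell_1\ell_2\,m_1m_2\). Then
\begin{gather}
 c_nm_1^2\le\cA\le Cn|\Sph^{n-1}|\,2^{-n}m_1^2,\label{eq:A}\\
 c\Lambda/n\le\cR\le C_n(\ell_1\ell_2)^{3/4}m_1m_2,\qquad
 \tfrac12\cR\le\int\cI\,U\xi\le\cR .\label{eq:R}
\end{gather}
\end{lemma}
\begin{proof}
For \(j\ne0\),
\begin{equation}\label{eq:green}
 \int PU\,|x-je_n|^{2-n}=(n-2)|\Sph^{n-1}|\,U(je_n)
 \le n|\Sph^{n-1}|\,m_1|j|^{2-n}.
\end{equation}
Summing over even \(j\) gives the upper bound for \(\cA\). The lower bound
follows from \(\int_{B_\lambda}PU=c_nm_1\) and \(\per'U\ge4^{2-n}m_1\) on
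\(B_\lambda\). Since \(\cR=\int PU\,\Gamma\cI\), the upper bound for \(\cR\)
follows from \eqref{eq:pot} and \eqref{eq:green} with odd \(j\).

For the lower bound, use the coordinate \(z=x/|x|^2-e_n\). It satisfies
\[
 |z|=\frac{|x-e_n|}{|x|},\qquad \frac{dz}{|z|^n}=\frac{dx}{|x|^n|x-e_n|^n}.
\]
Let \(\varrho=\sqrt{\ell_2/\ell_1}\) and
\(\mathcal O=\{x:z_n>0,\ \varrho<|z|<(1+1/n)\varrho\}\). On \(\mathcal O\) we have
\(|x|^2<t\), so \(0<t<1\) and \(|y|<1\). There the functions
\(a_1=m_1|x|^{2-n}\) and \(a_2=m_2|x-e_n|^{2-n}\) satisfy
\(a_1/a_2=(|z|/\varrho)^{n-2}\in[1,3]\). From \(|x|+|x-e_n|\ge1\) we get
\[
 \frac{\lambda_1}{|x|}\le\ell_1(1+2\varrho)\le3\tau^2,\qquad
 \frac{\lambda_2}{|x-e_n|}\le\ell_2(1+1/\varrho)\le2\tau^2 .
\]
Hence \(U\ge a_1/2\) and \(\bar V\ge a_2/2\) on \(\mathcal O\). Also
\(Y\le Ca_2\), by Lemma~\ref{lem:chain}(i). It follows that
\(\hat u\ge a_1/4\), and symmetrically \(\hat v\ge a_2/4\). Since
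\((n-2)(q_0+1)=n\) and \(\Lambda=|\Sph^{n-1}|b(m_1m_2)^{q_0+1}\),
\[
 \cR\ge cb(m_1m_2)^{q_0+1}\int_{\mathcal O}\frac{dx}{|x|^n|x-e_n|^n}
 =\frac c2\Lambda\log\Bigl(1+\frac1n\Bigr).
\]
Finally, \(\hat u\le2U\) and \(\hat v\le Cm_2\) on \(B_{2\lambda}\), so
\[
 \int_{B_{2\lambda}}\cI\,U\le C\Lambda\int_0^2\frac{s^{n-1}\,ds}{(1+s^2)^{n/2}}
 \le Cn\Bigl(\frac45\Bigr)^{n/2}\cR .
\]
As \(|\xi|\le1\) everywhere and \(\xi\ge3/5\) outside \(B_{2\lambda}\), the last
assertion follows.
\end{proof}

\subsection*{Vanishing of the multipliers}
The supremum bounds used so far are too crude to determine the sign of
\(\kappa_1\), so we repeat the estimates in \(L^1\). Put \(\cN=\int|N|U\), which
is finite by \eqref{eq:decay}. By \eqref{eq:error} and
Lemma~\ref{lem:inverse},
\[
 \int|F|U\le3\cA+\cR+\cN,\qquad
 \int PU^2|g|\le Cn^{10}\int PU|w|\le Cn^{10}\int|F|U .
\]
Since \(|\hat u-U|\le|u-U|\le U|Kg|+|w|\), we have \(\Xi\le\Gamma F^*\), where
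\[
 F^*=|F|+2PU|g|+\per'(PU),\qquad \int F^*U\le Cn^{10}(\cA+\cR+\cN).
\]
Periodicity, \eqref{eq:N} and Lemma~\ref{lem:chain}(i),(iii) give
\[
 \cN=\int_\Sigma|N|\bar U\le C\int(\tau+\vartheta)PU\,\Gamma F^*
 =C\int F^*\,\Gamma\bigl((\tau+\vartheta)PU\bigr)\le C\tau\int F^*U .
\]
Because \(\tau=n^{-12}\), we may absorb \(\cN\) and obtain
\(\cN\le Cn^{-2}(\cA+\cR)\).

Now \(\Gamma(p_0PU\xi)=U\xi\), so Lemma~\ref{lem:chain}(iii) implies
\(|\Gamma(p_0\zeta PU\xi)-U\xi|\le Cn\tau^2U\). Therefore \eqref{eq:mult} gives
\begin{align*}
 \kappa_1\int\xi^2PU^2&=\int F\,\Gamma(p_0\zeta PU\xi)\\
 &=\int\per'(PU)\,U\xi-\int\cI\,U\xi+O\bigl(n^{-2}(\cA+\cR)\bigr),
\end{align*}
with an absolute implied constant. The first integral on the last line is
\((1+O(\tau^2))\cA\). Indeed, \(1-\xi\le2\tau^2\) outside \(B_r\), and
\(\per'(PU)\le\tau^2P\,\per'U\) inside. By \eqref{eq:R},
\begin{equation}\label{eq:sign}
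 \tfrac12\cA-2\cR\le\kappa_1\int\xi^2PU^2\le2\cA-\tfrac13\cR .
\end{equation}

Suppose \(\ell_2=\tau^2\), so that \(\ell_2\ge\ell_1\).
Lemma~\ref{lem:AR} and \eqref{eq:range} give
\[
 \frac\cR\cA\ge c\,2^nb\,\ell_1\ell_2\frac{m_2}{m_1}
 =c\,2^nb\,\ell_2^2\Bigl(\frac{\ell_2}{\ell_1}\Bigr)^{(n-4)/2}
 \ge c\,2^nb\,n^{-48}\ge cn^2>6 .
\]
Then \(\kappa_1<0\), and \(\tilde\ell_2<\ell_2\). Suppose instead
\(\ell_2=\ell_-\). Then \(m_2\le m_1\) and \(\cR\le C_n\ell_-^{3/4}\cA\). We fix
\(\ell_-\) so that \(C_n\ell_-^{3/4}<1/4\). Then \(\kappa_1>0\), and
\(\tilde\ell_2>\ell_2\). Neither case can occur at a fixed point. Thus
\(\ell_-<\ell_2<\tau^2\), and \(\tilde\ell_2=\ell_2\) forces \(\kappa_1=0\).
Symmetrically, \(\kappa_2=0\).

By \eqref{eq:proj}, \(u\) is harmonic on \(\{u<0\}\). It is periodic and tends
to zero as \(|y|\to\infty\), so the maximum principle gives \(u\ge0\).
Likewise \(v\ge0\). The pair solves \eqref{eq:system}, and it is of class
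\(C^2\) because the right-hand sides are H\"older continuous. The decay bound
follows from \eqref{eq:trap}. Finally, \eqref{eq:core} and
Lemma~\ref{lem:chain}(ii) give \(u(0)>v(0)\), and symmetrically
\(v(e_n)>u(e_n)\). So the components are linearly independent, and
Theorem~\ref{thm:all} is proved.\qed

\begin{remark}[Scope of the construction]
We have not optimized the power \(n^{50}\) or computed \(n_0\). The argument
needs a large dimension and an exponent close to \(p_S(n)\). It does not
decide whether solutions with \(\mu_1\ne\mu_2\) exist for every \(n\ge5\) and
every \(p\in(p_*(n),p_S(n))\).
\end{remark}

\section{A linear range of couplings on the cylinder}
We prove Theorem~\ref{thm:linear}. The symmetric class, the truncated
functional and the separate treatment of \(u-v\) and \(u+v\) are taken from
\cite{BY}. To keep the constants uniform as \(p\downarrow p_*(n)\), we work
on bounded cylinders, truncate at the Hardy scale, and use a global barrier.
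We may assume \(\mu_1=\mu_2=1\). Unless stated otherwise, constants depend
only on \(n\) and \(\bar p\).

\subsection*{The truncated problem}
Let \(k=n-1\), \(a=q+1\), \(\T=\R/2\pi\mathbb Z\) and
\[
 \omega=(1+|y|^2)^{-1},\qquad \gamma=\tfrac12\bigl(q^{-1}+k-2\bigr),\qquad
 \Psi=\omega^{\gamma/2},\qquad d_\gamma=\gamma(k-2-\gamma).
\]
We have \(q<1\) and \(k-2-q^{-1}=(n-3)(p-p_*(n))/(2q)\). Therefore
\(1<q^{-1}<\gamma<k-2\), and
\begin{equation}\label{eq:barrier}
 \tfrac12(p-p_*(n))\le d_\gamma\le\tfrac14(k-2)^2,\qquad
 -\Delta\Psi=d_\gamma\,\omega\Psi+\gamma(\gamma+2)\,\omega^2\Psi .
\end{equation}
For \(L\ge2\) let \(\Omega_L=\{|y|<L\}\times\T\). Let \(\mathcal H_L\) consist of
the pairs \((u,v)\in H^1_0(\Omega_L)^2\) that are radial in \(y\) and satisfy
\(v(y,t)=u(y,t+\pi)\). Functions are extended by zero, and integrals are over
\(\R^k\times\T\). Set
\[
 E=\int(|\nabla u|^2+|\nabla v|^2),\qquad G=\int(|u|^a-|v|^a)^2 .
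\]
Fix a smooth nonnegative pair in \(\mathcal H_2\) with \(E=1\) and
\(u\not\equiv v\). For this pair \(G\ge g_0>0\), uniformly for
\(p\in[p_*(n),p_S(n)]\). Put \(\kappa=g_0(p-p_*(n))/(8a)\). For
\(0<\delta\le1\) let
\[
 h(y,s)=s\min\{\delta|s|^{p-1},\kappa\omega\},\qquad
 H(y,s)=\int_0^sh(y,s')\,ds' .
\]
By Rellich's theorem, \(G/(2a)+\int[H(y,u)+H(y,v)]\) attains its maximum on
\(\{E\le1\}\subset\mathcal H_L\). Taking absolute values, we get a nonnegative
maximizer. Hardy's inequality \(\frac14(k-2)^2\int z^2/|y|^2\le\int|\nabla z|^2\)
bounds the last integral by \(\kappa/2\le g_0/(4a)\). Hence \(G\ge g_0/2\), and
then \(E=1\) by scaling. The Lagrange multiplier rule and the principle of
symmetric criticality \cite{Palais} give, in \(\Omega_L\),
\begin{equation}\label{eq:pen}
\begin{aligned}
 -\Delta u&=\lambda\bigl[u^q(u^a-v^a)+h(y,u)\bigr],\\
 -\Delta v&=\lambda\bigl[v^q(v^a-u^a)+h(y,v)\bigr],
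\end{aligned}
\end{equation}
where \(\lambda^{-1}=G+\int[uh(y,u)+vh(y,v)]\ge g_0/2\). In particular
\(\lambda\kappa\le d_\gamma\).

\subsection*{Uniform decay}
Let \(W=u+v\) and \(D=u-v\). The zero extension of \(W\) is a weak subsolution
of \(-\Delta W\le CW^p\). Hardy's inequality and radial symmetry give
\[
 \int_{B(x,1)}W^2\le C(1+|y|)^{3-k},
\]
since for \(|y|\ge2\) the ball has at least \(c|y|^{k-1}\) disjoint rotated
copies. By Sobolev's inequality, \(W^{p-1}\) is bounded in \(L^s(B(x,1))\)
with \(s=2n/((n-2)(\bar p-1))>n/2\). The local boundedness estimate for
subsolutions \cite{Trudinger} then yields \(W\le C(1+|y|)^{(3-k)/2}\).

The map \(s\mapsto h(y,s)\) is nondecreasing on \([0,W]\), with Lipschitz
constant at most \(pW^{p-1}\). Subtracting the equations \eqref{eq:pen}, we
find \(-\Delta D=AD\) with \(0\le A\le CW^{p-1}\). As \(k\ge4\), there is a
uniform \(R_0\) with \(A\le1/2\) for \(|y|\ge R_0\). The function \(D\) has zero
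mean in \(t\). Testing with \(e^{|y|}D\) and using Wirtinger's inequality gives
\[
 \int e^{|y|}D^2\le\int\bigl|\nabla(e^{|y|/2}D)\bigr|^2
 =\int\bigl(A+\tfrac14\bigr)e^{|y|}D^2
 \le\tfrac34\int e^{|y|}D^2+C .
\]
Since \(-\Delta|D|\le C|D|\), local boundedness implies
\(|D|\le Ce^{-|y|/2}\). Adding the equations, we obtain
\[
 -\Delta W=\lambda\bigl[(u^q-v^q)(u^a-v^a)+h(y,u)+h(y,v)\bigr]
 \le Ce^{-|y|/2}+d_\gamma\,\omega W .
\]
The last term in \eqref{eq:barrier} dominates the exponential, and its
coefficient does not degenerate as \(p\downarrow p_*(n)\). Thus
\((-\Delta-d_\gamma\omega)(W-C_0\Psi)\le0\) in \(\Omega_L\) for a uniform
\(C_0\). Test with \((W-C_0\Psi)_+\in H^1_0(\Omega_L)\). Since
\(d_\gamma\omega<\frac14(k-2)^2|y|^{-2}\), Hardy's inequality gives
\(W\le C_0\Psi\).

\subsection*{Passage to the limit}
Because \(\gamma q>1\), we have \(W^{p-1}\le C_1\omega\). The truncation is
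therefore inactive whenever
\[
 \delta\le\delta_0:=\min\{1,\kappa/C_1\},\qquad\text{and}\qquad
 \delta_0\ge c\,(p-p_*(n)).
\]
Fix such a \(\delta\) and let \(L\to\infty\). The bounds above give
\(c\le\lambda\le C\), so a subsequence converges in \(C^1_{\rm loc}\) to a
classical solution of \eqref{eq:pen} on \(\R^k\times\T\). The inequality
\(G\ge g_0/2\) passes to the limit by the exponential bound on \(D\), and
\(E\le1\) by Fatou's lemma. Multiplying by \([\lambda(1+\delta)]^{1/(p-1)}\)
gives a solution of \eqref{eq:system} with \(u\not\equiv v\) and
\(\eps=\delta/(1+\delta)\). This covers all \(0<\eps\le\delta_0/2\).

Finally, \(W=\Gamma(-\Delta W)\) and \(0\le-\Delta W\le CW^p\). Suppose
\(W=O(|y|^{-\sigma})\) with \(\sigma>1/q\). If \(\sigma p<k\), the exponent
improves to \(\sigma p-2\), which multiplies \(\sigma-1/q\) by \(p\). If
\(\sigma p>k\), we get \(W=O(|y|^{2-k})\). The case \(\sigma p=k\) is avoided
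by decreasing \(\sigma\) slightly. Starting from \(\sigma=\gamma\), finitely
many steps give the stated decay, with a constant that may depend on \(p\).
This proves Theorem~\ref{thm:linear}.\qed

\section{The endpoint and a capacity estimate}
We prove Theorem~\ref{thm:liouville}. The range \(p<p_*:=p_*(n)\) is the
theorem of \cite{QS12} recalled in the introduction. We therefore assume
\(p_*\le p\le(p_*+p_S(n))/2\), and normalize \(\mu_1\mu_2=1\). Constants depend
only on \(n\) and \(\mu_1/\mu_2\); in particular, they are independent of
\(\eps\) and \(p\). Put
\[
 a=q+1,\qquad p'=\frac p{p-1},\qquad
 \sigma=n-1-2p'=\frac{(n-3)(p-p_*)}{2q}\ge0 .
\]

\subsection*{Normalization and the capacity estimate}
Suppose that there is a nontrivial solution. As in \cite{BY}, set
\(u_1=\mu_1^{1/(2a)}u\), \(u_2=\mu_2^{1/(2a)}v\), \(d_i=\mu_i^{-1/a}\) and
\(S=d_1u_1+d_2u_2\). The system becomes
\[
 -d_i\Delta u_i=\frac{\partial_iQ(u_1,u_2)}{p+1},\qquad
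 Q=\eps(u_1^{2a}+u_2^{2a})+(1-\eps)(u_1^a-u_2^a)^2,
\]
and
\[
 f:=-\Delta S=\eps(u_1^p+u_2^p)+(1-\eps)(u_1^q-u_2^q)(u_1^a-u_2^a).
\]
Since \(\max\{u_1,u_2\}\,|u_1^q-u_2^q|\le|u_1^a-u_2^a|\), we have
\begin{equation}\label{eq:alg}
 c\eps S^p\le f\le CS^p,\qquad cSf\le Q\le CS^{p+1}.
\end{equation}
The doubling lemma \cite[Lemma~5.1]{PQS}, applied to \(S^q\), gives points
\(x_j\) with \(S(x_j)>0\) and \(S\le2^{1/q}S(x_j)\) on \(B(x_j,jS(x_j)^{-q})\).
Rescaling around them and passing to the limit, we may assume that
\(S(0)=1\) and \(S+|\nabla u_1|+|\nabla u_2|\le C\) on \(\R^n\). Set
\[
 \mathcal D=d_1|\nabla u_1|^2+d_2|\nabla u_2|^2,\qquad
 E(R)=\int_{B_R}(\mathcal D+Q).
\]
Then
\begin{equation}\label{eq:growth}
 E(1)\ge c\eps,\qquad E(R)\le CR^n .
\end{equation}

Let \(0\le\psi\in C_c^\infty(\R^n)\). Test \(-\Delta S=f\) with
\((\psi+s)^{p'}-s^{p'}\), use convexity, and let \(s\downarrow0\). This gives
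\(\int f\psi^{p'}\le p'\int S\psi^{p'-1}|\Delta\psi|\). By H\"older's inequality
and \eqref{eq:alg},
\begin{equation}\label{eq:cap}
 \int f\psi^{p'}\le C\eps^{1-p'}\int|\Delta\psi|^{p'},
 \qquad\text{hence}\qquad
 \int_{B(x,r)}f\le C\eps^{1-p'}r^{1+\sigma}.
\end{equation}
The Riesz decomposition gives \(S=\Gamma f+\text{const}\), with a nonnegative
constant. That constant is zero by \eqref{eq:alg} and \eqref{eq:cap}, so
\begin{equation}\label{eq:riesz}
 S(x)=C\int_0^\infty\Bigl(\int_{B(x,r)}f\Bigr)r^{1-n}\,dr .
\end{equation}

\subsection*{A cutoff that avoids concentration}
Fix \(\eta\in(0,1)\). We consider radii \(R\) such that
\begin{equation}\label{eq:window}
 \eps\log R\ge A_\eta,\qquad R^\sigma\le2,
\end{equation}
where \(A_\eta\ge1\) is large, and put \(\rho=R^{1-1/(4n)}\). Call a ball
\(B(z,r)\) \emph{heavy} if \(z\in B_{3R}\), \(r\le\rho\) and
\(\int_{B(z,r)}f\ge\eta r\). Since \(f\) is bounded, the radii of heavy balls
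are bounded below. Vitali's lemma gives finitely many disjoint heavy balls
\(\mathsf B_i=B(z_i,r_i)\) such that every heavy ball lies in some
\(5\mathsf B_i\). Let \(Z=\bigcup_i6\mathsf B_i\).

\begin{lemma}\label{lem:cutoff}
If \(A_\eta\) is large enough, there is a \((2/R)\)-Lipschitz function
\(\chi\ge0\) that equals one on \(B_R\), vanishes outside \(B_{2R}\), and is
locally constant on \(Z\).
\end{lemma}
\begin{proof}
Let \(\varrho(x)\) be the infimum, over polygonal paths from \(\overline{B_R}\)
to \(x\), of the length travelled outside \(Z\). This function is
\(1\)-Lipschitz, zero on \(B_R\), and locally constant on \(Z\). If
\(\varrho\ge R/2\) outside \(B_{2R}\), we take \(\chi=(1-2\varrho/R)_+\).

Otherwise some path \(\gamma\) joins \(\overline{B_R}\) to \(\{|x|\ge2R\}\) and
has length less than \(R/2\) outside \(Z\). Let \(I\) be the set of indices for
which \(6\mathsf B_i\) meets \(\gamma\), and put
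\[
 L=\sum_{i\in I}r_i,\qquad
 \mathcal K=\gamma\cup\bigcup_{i\in I}\overline{6\mathsf B_i}.
\]
Radial projection gives \(R\le R/2+12L\), so \(L\ge R/24\). The set
\(\mathcal K\) is connected and has diameter at least \(R\).

Let \(12\rho\le s\le R/2\), and let \(x_1,\dots,x_m\) be a maximal
\(4s\)-separated subset of \(\mathcal K\). The function \(|x-x_l|\) takes every
value in \([0,s]\) on \(\mathcal K\). Hence \(s\) is at most the length of
\(\gamma\setminus Z\) in \(\overline{B(x_l,s)}\), plus the sum of the diameters of
the balls \(\overline{6\mathsf B_i}\), \(i\in I\), that meet \(\overline{B(x_l,s)}\).
Each such ball is counted for at most one \(l\). Thus
\(ms\le R/2+12L\le24L\), and
\begin{equation}\label{eq:tube}
 |\{\operatorname{dist}(\cdot,\mathcal K)\le3s\}|\le CLs^{n-1}.
\end{equation}

Let \(s_j=12\rho\,4^j\), \(0\le j<J\), be all the numbers of this form that do
not exceed \(R/2\). For large \(A_\eta\) we have \(J\ge c\log R\). Mollify the
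indicator of \(\{\operatorname{dist}(\cdot,\mathcal K)<2s_j\}\) at scale \(s_j\)
to obtain \(\psi_j\). Then \(\psi_j=1\) on \(\mathcal K\) and
\(|\Delta\psi_j|\le Cs_j^{-2}\). The functions \(\Delta\psi_j\) are supported in
the disjoint sets \(\{s_j\le\operatorname{dist}(\cdot,\mathcal K)\le3s_j\}\).
Apply \eqref{eq:cap} to \(\psi=J^{-1}\sum_j\psi_j\). By \eqref{eq:tube} and
\eqref{eq:window},
\[
 \eta L\le\sum_{i\in I}\int_{\mathsf B_i}f
 \le C\eps^{1-p'}J^{-p'}\sum_{j<J}Ls_j^\sigma
 \le C(\eps\log R)^{1-p'}L .
\]
Since \(p'-1\ge3/4\), this is impossible for large \(A_\eta\).
\end{proof}

\subsection*{The feedback inequality}
\begin{lemma}\label{lem:feedback}
Under \eqref{eq:window},
\[
 E(R)\le C\eta^{2/(n-1)}E(4R)+C_\eta R^{-1/2},
\]
where \(C\) does not depend on \(\eta\).
\end{lemma}
\begin{proof}
Let \(M\) be the Hardy--Littlewood maximal function of
\(f\mathbf 1_{B_{4R}}\), and set \(\Phi=M^{1/(n-1)}\) and
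\(\alpha=\eta^{1/(n-1)}\). We have \(2(n-2)/(n-1)=1+1/p_*\ge1+1/p\). Since \(f\)
is bounded, \eqref{eq:alg} gives \(f^{1+1/p_*}\le CSf\le CQ\). The maximal
theorem then implies
\begin{equation}\label{eq:max}
 \int\Phi^{2(n-2)}\le CE(4R).
\end{equation}

Let \(\mathcal G=B_{3R}\setminus\bigcup_i5\mathsf B_i\). No heavy ball is centered
in \(\mathcal G\), so for \(x\in\mathcal G\) and \(r\le\rho\),
\[
 \int_{B(x,r)}f\le\min\{CM(x)r^n,\ \eta r\}.
\]
Insert this in \eqref{eq:riesz} and split the integral at
\(r=\alpha/\Phi(x)\). For \(r>\rho\) use \eqref{eq:cap} and \eqref{eq:window}.
The result is
\begin{equation}\label{eq:hedberg}
 S\le C\alpha^2\Phi^{n-3}+T\quad\text{on }\mathcal G,\qquad
 T=C(\log R)^C\rho^{3-n}.
\end{equation}
Define
\[
 w(x)=\min_i\min\{1,(|x-z_i|/r_i-5)_+\},
\]
with \(w=1\) if there is no heavy ball. This function vanishes on
\(\bigcup_i5\mathsf B_i\) and equals one outside \(Z\). At almost every point
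where \(\nabla w\ne0\), we have \(|\nabla w|=1/r_i\) for some ball
\(6\mathsf B_i\) containing that point. There
\(\eta r_i\le\int_{\mathsf B_i}f\le CMr_i^n\), so \(|\nabla w|\le C\Phi/\alpha\).

Note that \(p_*+1=2(n-2)/(n-3)\) and \(Q\le CS^{p_*+1}\). By
\eqref{eq:hedberg} and Young's inequality with exponents \((n-2)/(n-3)\) and
\(n-2\), we have on \(\mathcal G\)
\[
 Q+R^{-2}S^2+S^2|\nabla w|^2
 \le C\alpha^2\Phi^{2(n-2)}+C_\eta T^{p_*+1}+CR^{-2(n-2)}.
\]
Since \(n\ge5\),
\[
 R^nT^{p_*+1}\le C(\log R)^CR^{4-n+\frac12-\frac1n}\le CR^{-1/2}.
\]
Together with \eqref{eq:max}, this yields
\begin{equation}\label{eq:good}
 \int_{\mathcal G}\bigl(Q+R^{-2}S^2+S^2|\nabla w|^2\bigr)
 \le C\alpha^2E(4R)+C_\eta R^{-1/2}.
\end{equation}
Take \(\varphi\in C_c^\infty(B_{3R})\) with \(0\le\varphi\le1\), \(\varphi=1\) on
\(B_{2R}\) and \(|\nabla\varphi|\le C/R\). Test the \(i\)-th equation with
\((\varphi w)^2u_i\) and add. This gives
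\begin{equation}\label{eq:cacc}
 \int_{B_{2R}\setminus Z}\mathcal D\le\int(\varphi w)^2\mathcal D
 \le C\int_{\mathcal G}\bigl(Q+R^{-2}S^2+S^2|\nabla w|^2\bigr).
\end{equation}

Finally, let \(\kappa=\frac12\bigl(\frac n{p+1}-\frac{n-2}2\bigr)\ge c\), and
consider the Pohozaev field
\[
 X=\sum_{i=1}^2d_i\Bigl(x\cdot\nabla u_i+\Bigl(\frac{n-2}2+\kappa\Bigr)u_i\Bigr)\nabla u_i
 -\Bigl(\frac{\mathcal D}2-\frac Q{p+1}\Bigr)x .
\]
The equations give \(\operatorname{div}X=\kappa(\mathcal D+Q)\). On \(B_{2R}\) we
have \(|X|\le CR(\mathcal D+Q+R^{-2}S^2)\). With \(\chi\) from
Lemma~\ref{lem:cutoff},
\[
 \kappa E(R)\le-\int X\cdot\nabla\chi
 \le C\int_{B_{2R}\setminus Z}(\mathcal D+Q+R^{-2}S^2).
\]
The lemma follows from \eqref{eq:good} and \eqref{eq:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Fix \(\eta\) so that the coefficient of \(E(4R)\) in
Lemma~\ref{lem:feedback} is at most \(4^{-2n-1}\). Let \(A\ge A_\eta\) and
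\(N=\lceil A/\eps\rceil\), and suppose that \(\sigma N\le1/4\). Then
\eqref{eq:window} holds for all \(R\in[4^N,4^{2N}]\). Apply the lemma at
\(R=4^N,\dots,4^{2N-1}\). By \eqref{eq:growth},
\[
 c\eps\le E(4^N)\le4^{-(2n+1)N}E(4^{2N})+C2^{-N}
 \le C2^{-N}\le\frac{C\eps}A .
\]
This is a contradiction once \(A\) is fixed large enough. Since
\(\sigma\le C(p-p_*)\) and \(N\le2A/\eps\), the condition \(\sigma N\le1/4\)
holds whenever \(p-p_*\le c_2\eps\) with \(c_2\) small. We also take
\(c_2\le(p_S(n)-p_*)/2\), so that \(p\) lies in the range fixed at the start of
the section.
\end{proof}

\begin{remark}[The origin of the linear threshold]
The first condition in \eqref{eq:window} says that about \(1/\eps\) dyadic
scales are needed to exclude a chain of heavy balls. The second says that
\(p\) cannot be distinguished from \(p_*(n)\) on about \(1/(p-p_*(n))\) scales.
They are compatible when \(p-p_*(n)\le c_2\eps\). Theorem~\ref{thm:linear}
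shows that, for \(\mu_1=\mu_2\), only the constant \(c_2\) can be improved.
\end{remark}

\end{document}
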